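\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\mm}{\mathbf m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Conformally invariant systems of all orders]{Classification of conformally invariant systems of all orders for Heisenberg parabolic subalgebras}
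\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barchini, Kable and Zierau constructed conformally invariant systems of order at most four attached to the Heisenberg parabolic subalgebra of a simple Lie algebra. Kubo settled the two third-order cases that they left open. We classify the homogeneous systems of every order, on every line bundle, for every simple Lie algebra. Equivalently, we find all homomorphisms from arbitrary generalized Verma modules into scalar ones for this parabolic. They are unique up to scalars, and we give their symbols explicitly. Kubo's system for $\so_8$ is the first member of a family of systems of order $3k+N-8$ for $\so_N$, where $N\ge 8$ is even and $k\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a complex simple Lie algebra of rank at least two, with highest root $\gamma$. The eigenspaces of $\ad H_\gamma$ give a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ with $\dim\fg_{\pm2}=1$. Put
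\[
\fl=\fg_0,\quad \fm=[\fl,\fl],\quad V=\fg_1,\quad \fn=\fg_1\oplus\fg_2,\quad \bar\fn=\fg_{-1}\oplus\fg_{-2},\quad \fq=\fl\oplus\fn .
\]
For a character $\lambda$ of $\fq$, let $M=M(\lambda)=U(\fg)\otimes_{U(\fq)}\C_\lambda$, with generator $v$. Let $M_n$ be the eigenspace of $H_\gamma$ with eigenvalue $\lambda(H_\gamma)-n$. Outside type $A$, every character has the form $\lambda=s\gamma$ with $s\in\C$. Our $s$ is that of \cite{Ku11}, and is the negative of that of \cite{BKZ08}.

A \emph{system of order $n\ge1$} is an irreducible $\fl$-submodule $F\subset M_n$ with $\fn F=0$. Identify $M$ with $U(\bar\fn)$, acting by right differentiation on the Heisenberg group. A basis of $F$ then becomes a conformally invariant system of differential operators on the line bundle determined by $\lambda$; see \cite[Theorem 15]{BKZ09} and \cite[\S2]{Ku11}. Every $\fq$-submodule that lies in a single $M_n$, $n\ge1$, is a direct sum of systems. Finding all systems is the same as finding all homomorphisms
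\[
U(\fg)\otimes_{U(\fq)}F\longrightarrow M(\lambda),
\]
where $F$ is any finite-dimensional irreducible $\fq$-module.

\subsection*{Previous results}
Barchini, Kable and Zierau \cite{BKZ08} constructed systems $\Omega_1,\Omega_2,\Omega_4$ of orders $1,2,4$, and a third-order system $\Omega_3$ for the exceptional algebras. They showed that $\Omega_3$ does not exist in types $A_r$ and $B_r$ for $r\ge3$, or in type $D_r$ for $r\ge5$ \cite[Theorem 21]{BKZ09}. Kubo \cite{Ku11} proved that it exists in types $A_2$ and $D_4$.

In arbitrary order, Matumoto \cite{Ma} classified the homomorphisms between scalar generalized Verma modules for maximal parabolics. This settles the case $\dim F=1$ outside type $A$. K\v ri\v zka and Somberg \cite{KS} determined singular vectors in type $A$, in the more general setting of branching problems, and left the other types for future work. The reducibility of scalar generalized Verma modules for maximal parabolics is treated in \cite{HKZ}. Related work concerns first- and second-order systems for other parabolics \cite{Ku13,Ku14}, the kernel of $\Omega_2$ \cite{Fr}, and the degenerate principal series of $G_{2(2)}$ \cite{FHWZ}. I know of no earlier classification for non-scalar $F$ of unbounded order in types $B$, $D$, $E$ or $F$.

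\subsection*{The classification}
Fix $0\ne z\in\fg_{-2}$, and let $\cK$ be the invariant form on $\fg$ for which long roots have squared length $2$. Using $\cK$, identify
\[
M/zM=S(\fg_{-1})=\C[V].
\]
The image $\overline\psi\in\C[V]$ of $\psi\in M$ is its \emph{symbol}. The \emph{leading symbol} of a system is the symbol of its highest weight vector. By Theorem \ref{lift}, it is non-zero and determines the system.

Suppose that $\fg$ is exceptional, or that $\fg=\so_N$ with $N\ge7$. Let $\alpha$ be the simple root not orthogonal to $\gamma$, and let $\theta$ be the highest root of a simple ideal of $\fm$. The algebra $\C[V]$ contains highest weight vectors
\[
\phi_1,\ \phi_2,\ \phi_3,\ q
\]
of degrees $1,2,3,4$ and weights $-\alpha,\ \theta-\gamma,\ -\alpha-\gamma,\ -2\gamma$. They are written out in \eqref{q} and \eqref{phi}. For $\so_N$ we have $\fm=\fsl_2\oplus\so_{N-4}$. In that case $\phi_2$ refers to the first summand, and $\phi_2'$ to a simple ideal of the second. There are two choices of $\phi_2'$ when $N=8$.

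Put $R=(\phi_1^2q-\phi_3^2)/4$ and define the homogenized Gegenbauer polynomials
\[
\Gamma_j^{\kappa}=\sum_{0\le l\le j/2}\frac{(-1)^l\,j!}{l!\,(j-2l)!\,(\kappa+1)_l}\;\phi_3^{\,j-2l}R^l ,
\]
where $(x)_l=x(x+1)\cdots(x+l-1)$. Let $h^\vee$ be the dual Coxeter number, and set
\[
d=-\tfrac23,\ 0,\ 1,\ 2,\ 4,\ 8\qquad\text{for}\qquad \fg=G_2,\ \so_8,\ F_4,\ E_6,\ E_7,\ E_8 .
\]

\begin{theorem}\label{main}
Let $\fg$ be exceptional, or $\so_N$ with $N\ge7$. For each applicable row of the table and each integer $k\ge1$, the module $M(s\gamma)$ at the stated value of $s$ contains exactly one system with the stated leading symbol. There are no other systems, of any order, for any $s\in\C$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l|l|l}
 &\fg&\text{leading symbol}&\text{order}&s\\ \hline
1&\text{all}&\phi_1^k&k&k-1\\
2&F_4,E_6,E_7,E_8&\phi_2^k&2k&k-2-d/2\\
3&\so_N,\ N\ge7&\phi_2^k&2k&k+2-N/2\\
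4&\so_N,\ N\ge8&(\phi_2')^k&2k&k-2\\
5&G_2,\so_8,F_4,E_6,E_7,E_8&\Gamma_k^{d/2}&3k&k-2-d\\
6&\so_N,\ N\ge10\text{ even}&\phi_2^{N/2-4}\,\Gamma_k^{N/2-4}&3k+N-8&k-2\\
7&\so_7&\phi_2'\,\Gamma_{k-1}^{1/2}&3k-1&k-2\\
8&G_2&\phi_2\,\Gamma_{k-1}^{1/3}&3k-1&k-5/3\\
9&\text{all}&q^k&4k&k-(h^\vee-1)/2
\end{array}
\]
\end{theorem}

The highest weight of a system is $s\gamma$ plus the weight of its leading symbol. The weight of $\Gamma_j^\kappa$ is $-j(\alpha+\gamma)$. Formula \eqref{formula} recovers the full operator from its symbol. Types $A$ and $C$ are much easier and are included in Section \ref{AC}.

\subsection*{What is new}
The entries with $k=1$, outside row 6, are the systems of \cite{BKZ08,Ku11}. In particular, Kubo's system for $\so_8$ is row 5 with $d=0$ and $k=1$. The existence of the systems in row 9 is contained in \cite{Ma}. Some other entries can also be obtained by standard means, for example rows 1--4 from Levi subalgebras.

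The main new assertion is that the list is complete and has no multiplicities. This holds at all parameters, including those with singular or non-integral infinitesimal character. The explicit families in rows 5--8 are also new to my knowledge, apart from the first members just mentioned. Row 6 shows that Kubo's system does have an analogue in every type $D_r$, $r\ge5$, at the same value $s=-1$. Its order is $2r-5$, which is why it is not seen in order three.

Turning singular vectors into polynomial solutions of differential equations is the idea of the F-method \cite{KOSS}, used with the symmetrization map in \cite{KS}. Our additional tool is Theorem \ref{lift}, which shows that the equations need only be solved modulo $z$. We then reduce them to two-term recurrences, uniformly in $\fg$.

\section{A lifting theorem}

In this section $\fg$ and $\lambda$ are arbitrary. Choose $Z\in\fg_2$ with $\cK(Z,z)=1$, and define the symplectic form $\omega$ on $V$ by $[X,X']=\omega(X,X')Z$. For $X\in V$ put $\ell_X=[X,z]\in\fg_{-1}$. As a function on $V$, we have $\ell_X(x)=\omega(x,X)$. In $U(\fg)$,
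\begin{equation}\label{comm}
Xz^k=z^kX+kz^{k-1}\ell_X .
\end{equation}

For $p\in S(\fg_{-1})$ let $\widehat p=\sym(p)v$, where $\sym$ is symmetrization. The maps $p\mapsto\widehat p$ and $\psi\mapsto\overline\psi$ are $\fl$-equivariant up to the twist by $\lambda$. Define
\[
B_Xp=\overline{X\widehat p}\qquad(X\in V).
\]
For $Y\in\fg_{-1}$ we have $XY^n=\sum_k\binom nkY^{n-k}(-\ad Y)^k(X)$. Hence
\begin{equation}\label{B}
B_X(Y^n)=n\lambda([X,Y])\,Y^{n-1}+\binom n2Y^{n-2}\,[Y,[Y,X]].
\end{equation}
This determines $B_X$, since the powers $Y^n$ span $S^n(\fg_{-1})$.

\begin{lemma}\label{divide}
For a linear map $X\mapsto f_X$ from $V$ to $\C[V]$, the following are equivalent.
\begin{enumerate}
\item[(a)] For $x$ in a dense subset of $V$, the functional $X\mapsto f_X(x)$ is a multiple of $\omega(x,\cdot)$.
\item[(b)] $\ell_Xf_{X'}=\ell_{X'}f_X$ for all $X,X'$.
\item[(c)] There is $f\in\C[V]$ with $f_X=\ell_Xf$ for all $X$.
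\end{enumerate}
\end{lemma}

\begin{proof}
The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) are clear. If $X,X'$ are independent, then $\ell_X$ and $\ell_{X'}$ are coprime. So (b) implies that $f=f_X/\ell_X$ is a polynomial independent of $X\neq0$.
\end{proof}

\begin{theorem}\label{lift}
Assume $\dim V\ge4$, that is, $\fg\ne\fsl_3$. The symbol map is a bijection from $M^{\fn}$ onto the space of $p\in\C[V]$ such that
\begin{equation}\label{star}
\text{there is $f\in\C[V]$ with }B_Xp=\ell_Xf\text{ for all }X\in V.
\end{equation}
\end{theorem}

\begin{proof}
Recall that $M$ is free over the domain $U(\bar\fn)$.

\emph{Injectivity.} Suppose $\psi=z^k\psi'$ with $k\ge1$ and $\overline{\psi'}\ne0$. By \eqref{comm}, $X\psi=z^{k-1}(k\ell_X\psi'+zX\psi')$. The vector in parentheses has non-zero symbol when $X\ne0$. So $\psi\notin M^\fn$.

\emph{Necessity.} If $\psi=\widehat p+z\psi'\in M^\fn$, then $0=\overline{X\psi}=B_Xp+\ell_X\overline{\psi'}$.

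\emph{Sufficiency.} We may assume that $p$ is homogeneous of degree $n$. For each $k\ge1$ we construct $\psi_k\in M_n$ with symbol $p$ and $V\psi_k\subset z^kM$. By \eqref{star}, we can take $\psi_1=\widehat p-z\widehat f$.

Given $\psi_k$, write $X\psi_k=z^k\chi_X$ and put $f_X=\overline{\chi_X}$. By \eqref{comm},
\[
\omega(X,X')Z\psi_k=Xz^k\chi_{X'}-X'z^k\chi_X\equiv kz^{k-1}(\ell_X\chi_{X'}-\ell_{X'}\chi_X)\pmod{z^kM}.
\]
Thus $Z\psi_k=z^{k-1}\chi$ for some $\chi\in M$, and
\[
\omega(X,X')\,\overline\chi=k(\ell_Xf_{X'}-\ell_{X'}f_X).
\]
Evaluate this identity at any point of $V$, and regard both sides as alternating forms in $(X,X')$. The right side has rank at most $2$. The left side is zero or has rank $\dim V\ge4$. So both sides vanish.

By Lemma \ref{divide}, $f_X=\ell_Xg$, where $g$ is zero or homogeneous of degree $n-2k-2$. Then $\psi_{k+1}=\psi_k-z^{k+1}\widehat g/(k+1)$ has the required properties.

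When $2k\ge n$ we have $M_{n-1}\cap z^kM=0$, so $V\psi_k=0$. Since $V$ generates $\fn$, we get $\psi_k\in M^\fn$.
\end{proof}

Systems therefore correspond bijectively to the non-constant highest weight vectors $p\in\C[V]$ that satisfy \eqref{star}, taken up to scalars.

\begin{remark}
In the setting of Theorem \ref{main}, choose $X\in\fg_{\gamma-\alpha}$ with $[X,z]=\phi_1\in\fg_{-\alpha}$. The vector $\psi\in M^\fn\cap M_n$ with symbol $p$ is determined by
\begin{equation}\label{formula}
\phi_1^n\,\psi=\Pi\,\widehat p,\qquad \Pi=\sum_{k=0}^n\frac{(-1)^k}{k!}\,\phi_1^{n-k}z^kX^k\in U(\fg).
\end{equation}
Indeed, $\phi_1$ commutes with $X$ and $z$, so $\Pi z$ telescopes to $(-1)^nz^{n+1}X^n/n!$. This kills $M_{n-2}$. Hence $\Pi\widehat p=\Pi\psi=\phi_1^n\psi$.
\end{remark}

\section{The operators $B_X$ in Freudenthal's coordinates}

In Sections 3--5, $\fg$ is as in Theorem \ref{main} and $\lambda=s\gamma$. We write $\N=\{0,1,2,\dots\}$.

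\subsection{Standard structure theory}
We recall Freudenthal's description of $V$ in terms of a cubic Jordan algebra $J$. See \cite{Po} for this description, and \cite{FK} for the facts about Jordan algebras. The algebra $J$, three numbers $d_r$, and a set of \emph{admissible} triples $\mm=(m_1,m_2,m_3)$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\fg&J&(d_1,d_2,d_3)&\text{admissible }\mm\\ \hline
F_4,E_6,E_7,E_8&\mathrm{Herm}_3&(d,d,d)&\mm\in\N^3,\ m_1\ge m_2\ge m_3\\
\so_N,\ N\ge9&\C\oplus(\text{spin factor})&(N-8,0,0)&\mm\in\N^3,\ m_2\ge m_3\\
\so_8&\C^3&(0,0,0)&\mm\in\N^3\\
\so_7&\{b_2=b_3\}\subset\C^3&(-1,0,0)&m_1\in\N,\ m_2=m_3\in\frac12\N\\
G_2&\{b_1=b_2=b_3\}\subset\C^3&(-\frac23,-\frac23,-\frac23)&m_1=m_2=m_3\in\frac13\N
\end{array}
\]
Put $D=d_1+d_2+d_3$. In all cases $\dim J=D+3$ and $h^\vee=D+6$.

In the first three lines, an element $b\in J$ has diagonal entries $b_1,b_2,b_3$ and off-diagonal entries $\zeta_r\in\C^{d_r}$. Writing $|\cdot|^2$ for the standard complex quadratic form, the norm and the trace form are
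\[
\det b=b_1b_2b_3-\sum_rb_r|\zeta_r|^2+(\text{a form trilinear in }\zeta_1,\zeta_2,\zeta_3),\qquad
(b,b)=\sum_r\bigl(b_r^2+2|\zeta_r|^2\bigr).
\]
In the last two lines these forms are restricted from $\C^3$, and every element counts as diagonal.

Gradients are taken with respect to $(\,,)$. Let $b^\#$ be the gradient of $\det$ at $b$, and put $a\times b=(a+b)^\#-a^\#-b^\#$. The form $(a\times b,c)$ is totally symmetric. For diagonal $a,b$, the element $a\times b$ is diagonal, with first entry $a_2b_3+a_3b_2$, and similarly for the other entries.

For admissible $\mm$, put $b^\mm=b_1^{m_1}b_2^{m_2}b_3^{m_3}$. Define a polynomial $\Delta_\mm$ on $J$ by
\[
\Delta_\mm=b_1^{m_1-m_2}\,(b_1b_2-|\zeta_3|^2)^{m_2-m_3}\,(\det b)^{m_3}
\]
in the first three lines, and by $\Delta_\mm=b^\mm$ in the last two. We use the following standard facts.

\smallskip
\noindent\textbf{(F1)} The irreducible $\fm$-module $V$ is $\C\oplus J\oplus J\oplus\C$, with elements $x=(u,a,b,w)$. The form $\omega$ is a multiple of
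\[
\langle x,x'\rangle=uw'-(a,b')+(b,a')-wu' .
\]
The ring of $\fm$-invariant polynomials is $\C[q]$, where
\begin{equation}\label{q}
q=\bigl(uw-(a,b)\bigr)^2+4u\det b+4w\det a-4(a^\#,b^\#).
\end{equation}

\noindent\textbf{(F2)} A maximal unipotent subgroup $\mathcal U$ for $\fm$ is generated by the maps
\[
(u,a,b,w)\mapsto\bigl(u,\ a+uA,\ b+a\times A+uA^\#,\ w+(b,A)+(a,A^\#)+u\det A\bigr),\qquad A\in J,
\]
and by a maximal unipotent subgroup $\mathcal U_J$ of the group preserving $\det$. The group $\mathcal U_J$ fixes $u$ and $w$, acts naturally on $b$, and acts contragrediently on $a$. The $\Delta_\mm$ form a basis of $\C[J]^{\mathcal U_J}$. The $\mathcal U_J$-translates of the diagonal elements are dense in $J$.

\smallskip
\noindent\textbf{(F3)} For a compatible Cartan subalgebra, the four summands of $V$ are stable. The functions $u$, $w$, $\Delta_\mm(b)$ have weights $-\alpha$, $\alpha-\gamma$, $-\sum m_r\beta_r$. Here the $\beta_r$ are roots with $\alpha+\beta_1+\beta_2+\beta_3=2\gamma$. The root $\alpha$ is long, and $\alpha$ and the distinct $\beta_r$ are mutually orthogonal. We have $\beta_r=\beta_{r'}$ exactly when $b_r=b_{r'}$ on $J$.

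\smallskip
Taking $A=-a/u$ in (F2) shows that a $\mathcal U$-invariant polynomial $p$ is determined by $P(u,b,w)=p(u,0,b,w)$:
\begin{equation}\label{slice}
p(u,a,b,w)=P\Bigl(u,\ b-\frac{a^\#}u,\ w-\frac{(a,b)}u+\frac{2\det a}{u^2}\Bigr).
\end{equation}
The highest weight vectors in the introduction are $q$ and
\begin{equation}\label{phi}
\begin{gathered}
\phi_1=u,\qquad\phi_2=(ub-a^\#)_1,\qquad\phi_2'=(ub-a^\#)_2,\\
\phi_3=u^2w-u(a,b)+2\det a .
\end{gathered}
\end{equation}
For $\so_8$, the other choice of $\phi'_2$ is $(ub-a^\#)_3$. On $a=0$ we have
\begin{equation}\label{restr}
\phi_2=ub_1,\quad\phi_2'=ub_2,\quad\phi_3=u^2w,\quad q=u^2w^2+4u\det b,\quad R=u^3\det b .
\end{equation}

\subsection{A formula for $B_X$}
For $y\in V$, let $Y=\langle\cdot,y\rangle\in V^*=\fg_{-1}$. The $V$-valued operator
\[
\mathbf D=(-\partial_w,\ \partial_b,\ -\partial_a,\ \partial_u)
\]
satisfies $\mathbf DY=y$. For $X,x\in V$, the second directional derivative $\partial_X\partial_xq$ is a quadratic form on $V$. Define
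\[
(\cQ_Xp)(x)=\tfrac12\bigl((\partial_X\partial_xq)(\mathbf D)\,p\bigr)(x),
\]
and write $\cQ_X=X_u\cQ_u+(X_a,\cQ_a)+(X_b,\cQ_b)+X_w\cQ_w$.

At $x=(u,0,b,w)$, formula \eqref{q} gives
\begin{align*}
\tfrac12\partial_xq(y)={}&\bigl(y_uy_w-(y_a,y_b)\bigr)\bigl(uy_w+wy_u-(y_a,b)\bigr)\\
&+2u\det y_b+2y_u(y_b^\#,b)+2w\det y_a-2(y_a^\#,y_b\times b).
\end{align*}
Put
\[
\cE=(b,\partial_b),\qquad S=u\partial_u-w\partial_w-\cE,\qquad T=(\partial_a,\partial_b)-\partial_u\partial_w .
\]
Differentiating in $y$ and substituting $y=\mathbf D$, we obtain on $a=0$
\begin{equation}\label{Q}
\begin{aligned}
\cQ_u&=S\partial_u+wT+2(b,\partial_a^\#),\\
\cQ_w&=-S\partial_w+uT,\\
\cQ_a&=S\partial_a-bT+2w\,\partial_b^\#+2\,\partial_b\times(\partial_a\times b),\\
\cQ_b&=-S\partial_b+2u\,\partial_a^\#+2\,(b\times\partial_a)\partial_w-2\,b\times\partial_b^\# .
\end{aligned}
\end{equation}
In these expressions the derivatives act only on $p$, never on the displayed coefficients.

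\begin{lemma}\label{BQ}
On homogeneous polynomials of degree $n$,
\[
-2B_X=\cQ_X+\sigma\,\partial_X,\qquad\text{where }\sigma=n-1-2s.
\]
\end{lemma}

\begin{proof}
We have $\lambda([X,Y])=s\,\cK(H_\gamma,[X,Y])=s\,Y(X)$. So the first term in \eqref{B} is $s\,\partial_X(Y^n)$.

For the second term, write $X=[A,Z]$ and $x=[A',Z]$ with $A,A'\in\fg_{-1}$. The functional $\varphi(\xi)=\cK(Z,\ad(\xi)Z)$ on $U(\bar\fn)$ is $\fm$-invariant, and
\[
[Y,[Y,X]](x)=-\varphi(A'Y^2A).
\]
The Heisenberg relations give
\[
A'Y^2A=\sym(A'Y^2A)+z\sym(p_2)+c\,[A',Y][A,Y],
\]
with $p_2\in S^2(\fg_{-1})$ and a universal constant $c$. By (F1) there is no invariant quadratic form, so $\varphi$ kills the middle term. Also by (F1), $\varphi\circ\sym$ on $S^4(\fg_{-1})$ is a multiple of the polarization of $q$. The $\fm$-isomorphisms between $\fg_{-1}$ and $V$ agree up to scalars. It follows that $[Y,[Y,X]](x)$ is a fixed linear combination of $\partial_X\partial_xq(y)$ and $Y(X)Y(x)$. Therefore
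\[
B_X=c'\cQ_X+\bigl(s+c''(n-1)\bigr)\partial_X ,
\]
where $c',c''$ are independent of $n$, $s$ and $X$.

To find these constants, take $X=(1,0,0,0)\in\fg_\alpha$. Then $[X,u]=H_\alpha$, $[X,w]=0$, $[H_\alpha,w]=w$ and $\lambda(H_\alpha)=s$. Hence
\[
B_X(u^2)=2(s-1)u,\qquad B_X(uw)=(s+\tfrac12)w.
\]
On $a=0$, \eqref{Q} gives $\cQ_X(u^2)=2u$ and $\cQ_X(uw)=-2w$. So $c'+c''=-1$ and $c''-2c'=\frac12$. Thus $c'=c''=-\frac12$.
\end{proof}

\section{Reduction to recurrences}

Let $p\in\C[V]$ be a highest weight vector of degree $n$, and let $P$ be its restriction to $a=0$. Write $\nabla=\partial_b$. For an orthonormal basis $(f_\nu)$ of $J$, put
\[
Ky=\sum_\nu f_\nu\times(f_\nu\times y)=2\nabla^\#\bigl[(b^\#,y)\bigr],\qquad \Theta=u\partial_u+\cE+D+3 .
\]
The operator $K$ on $J$ is symmetric.

\begin{lemma}\label{pde}
The polynomial $p$ satisfies \eqref{star} if and only if the following equations hold whenever $b$ is diagonal and $uw\det b\ne0$:
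\begin{gather}
(\sigma-S-K)\nabla P-2\,b\times\nabla^\#P=2u^{-1}b^\#P_{ww},\tag{I}\\
uw\,\nabla^\#P=b\,(\sigma-1-\Theta)P_w+(Kb)P_w+2\,b^\#\times\nabla P_w,\tag{II}\\
u(\sigma+S)P_u+w(\sigma-S-2\Theta)P_w+6u^{-1}(\det b)P_{ww}-(Kb,\nabla P)=0.\tag{III}
\end{gather}
Moreover, if \textup{(I)} holds, then the left side of \textup{(III)} is a constant multiple of $P$.
\end{lemma}

\begin{proof}
Put $\cB_X=-2B_X$, with components $\cB_u,\cB_a,\cB_b,\cB_w$. The $\mathcal U$-translates of the stated points $x=(u,0,b,w)$ are dense in $V$. Also $p$ is $\mathcal U$-invariant and $B$ is equivariant. By Lemma \ref{divide}, condition \eqref{star} therefore says that, at these points, $X\mapsto\cB_Xp(x)$ is a multiple of
\[
\langle x,X\rangle=uX_w+(b,X_a)-wX_u .
\]
Equivalently,
\begin{equation}\label{three}
\cB_bp=0,\qquad u\,\cB_ap=b\,\cB_wp,\qquad u\,\cB_up+w\,\cB_wp=0 .
\end{equation}

Differentiating \eqref{slice} at $a=0$ gives
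\begin{align*}
\partial_ap&=-u^{-1}bP_w,&
\partial_a^\#p&=u^{-2}b^\#P_{ww}-\tfrac12u^{-1}K\nabla P,\\
Tp&=-u^{-1}\Theta P_w,&
\partial_b\times(\partial_a\times b)\,p&=-u^{-1}\bigl((Kb)P_w+2\,b^\#\times\nabla P_w\bigr).
\end{align*}
Insert these into \eqref{Q} and Lemma \ref{BQ}. Using $b\times b=2b^\#$, $(b,b^\#)=3\det b$ and $S(u^{-1}b\,g)=u^{-1}b\,(S-2)g$, we get
\begin{align*}
\cB_bp&=(\sigma-S-K)\nabla P-2\,b\times\nabla^\#P-2u^{-1}b^\#P_{ww},\\
\cB_wp&=(\sigma-S-\Theta)P_w,\\
u\,\cB_ap&=-b\,(\sigma+S-2-\Theta)P_w+2uw\,\nabla^\#P-2(Kb)P_w-4\,b^\#\times\nabla P_w,\\
u\,\cB_up&=u(\sigma+S)P_u-w\,\Theta P_w+6u^{-1}(\det b)P_{ww}-(Kb,\nabla P).
\end{align*}
So the equations \eqref{three} are (I), (II) and (III).

If (I) holds, the left side of (III) is $(\cB_xp)(x)$. This is the value at $x$ of $-2\sum Y_\nu B_{X_\nu}p$, where $(X_\nu)$ and $(Y_\nu)$ are dual bases of $\fg_1$ and $\fg_{-1}$. The Casimir element of $\fg$ has the form
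\[
2\sum Y_\nu X_\nu+2zZ+C_0,
\]
with $C_0$ central in $U(\fl)$. Both the Casimir element and $C_0$ act by scalars on the $\fl$-highest weight vector $\widehat p$. Taking symbols shows that $\sum Y_\nu B_{X_\nu}p\in\C p$.
\end{proof}

Define
\[
\delta_1(\mm)=m_3\bigl(m_2+\tfrac{d_1}2\bigr),\qquad
\delta_2(\mm)=m_3\bigl(m_1+\tfrac{d_2}2\bigr),\qquad
\delta_3(\mm)=m_2\bigl(m_1+\tfrac{d_3}2\bigr).
\]

\begin{lemma}\label{diag}
At an invertible diagonal $b$, the vectors $\nabla\Delta_\mm$, $\nabla^\#\Delta_\mm$ and $Kb$ are diagonal. Their $r$-th entries are, respectively,
\[
m_r\frac{b^\mm}{b_r},\qquad \delta_r(\mm)\frac{b_r\,b^\mm}{\det b},\qquad(2+d_r)b_r .
\]
\end{lemma}

\begin{proof}
Suppose first that $\fg\ne\so_7,G_2$. Modulo terms of degree at least three in the $\zeta_r$,
\[
\Delta_\mm=b^\mm\Bigl(1-m_3\frac{|\zeta_1|^2}{b_2b_3}-m_3\frac{|\zeta_2|^2}{b_1b_3}-m_2\frac{|\zeta_3|^2}{b_1b_2}\Bigr).
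\]
The first diagonal entry of $\nabla^\#$ is $\partial_{b_2}\partial_{b_3}-\frac14|\partial_{\zeta_1}|^2$, and similarly for the others. We have $|\partial_{\zeta_r}|^2|\zeta_r|^2=2d_r$. The off-diagonal entries of $\nabla^\#$ involve only $\partial_{b_r}\partial_{\zeta_r}$ and $\partial_{\zeta_r}\partial_{\zeta_{r'}}$ with $r\ne r'$, and these give zero at $\zeta=0$. This proves the first two formulas. The third follows by applying $2\nabla^\#$ to $b_2b_3-|\zeta_1|^2$ and its two analogues.

For $\so_7$ we have $\nabla=(\partial_{b_1},\frac12\partial_{b_2},\frac12\partial_{b_2})$ and $\Delta_\mm=b_1^{m_1}b_2^{2m_2}$. For $G_2$ we have $\nabla=\frac13(\partial_{b_1},\partial_{b_1},\partial_{b_1})$ and $\Delta_\mm=b_1^{3m_1}$. In both cases the formulas follow by differentiating monomials.
\end{proof}

By (F2), $P$ is a linear combination of the functions $u^iw^j\Delta_\mm$. By (F3), two of these have the same weight exactly when their exponents $(i,j,\mm)$ differ by an integer multiple of $(-1,-2,1,1,1)$. Write $\mm+l=\mm+(l,l,l)$. Starting from the term with the largest power of $w$, and rescaling, we have
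\begin{equation}\label{P}
P=\sum_{l\ge0}c_l\,\mu_l,\qquad\mu_l=u^{i-l}w^{j-2l}\Delta_{\mm+l},\qquad c_0=1 .
\end{equation}
Here $i,j\in\N$, the triple $\mm$ is admissible, and $c_l=0$ if $l>i$ or $2l>j$. Put $c_{-1}=0$ and
\begin{equation}\label{tau}
m=m_1+m_2+m_3\in\N,\qquad\tau=2(j+m-2-s).
\end{equation}
Then $n=i+j+m$ and $\sigma=\tau+i-j-m+3$.

We now substitute \eqref{P} into Lemma \ref{pde} and use Lemma \ref{diag}. The operator $\sigma-S$ acts on $\nabla\mu_l$ by $\tau+2l+2$. Comparing coefficients of $\mu_l/b_r$ in the $r$-th entry shows that (I) is equivalent to
\begin{equation}\label{R1}
\Bigl[(\tau+2l-d_r)(m_r+l)-2\sum_{r'\ne r}\delta_{r'}(\mm+l)\Bigr]c_l=2(j-2l+2)(j-2l+1)\,c_{l-1}
\end{equation}
for all $l\ge0$ and $r=1,2,3$.

The operator $\Theta$ acts on $\partial_w\mu_{l-1}$ by $i+m+2l+D+1$. The $r$-th entry of $b^\#\times\nabla\mu_{l-1}$ is $(m-m_r+2l-2)b_r\mu_{l-1}$. Comparing coefficients of $uw\,b_r\mu_l/\det b$ shows that (II) is equivalent to
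\begin{equation}\label{R2}
\delta_r(\mm+l)\,c_l=(j-2l+2)(\tau-D+d_r-2m_r-j+2l-1)\,c_{l-1}
\end{equation}
for all $l\ge0$ and $r=1,2,3$.

Given (I), the last part of Lemma \ref{pde} shows that (III) holds exactly when its coefficient of $\mu_0$ vanishes:
\begin{equation}\label{R3}
i(\tau+2i-2j-2m+2)+j(\tau-2i-2m-2D-4)-\sum_r(2+d_r)m_r=0 .
\end{equation}
Thus $p$ satisfies \eqref{star} if and only if \eqref{R1}, \eqref{R2} and \eqref{R3} hold.

\section{Proof of Theorem \ref{main}}

For $l=0$, equations \eqref{R1} and \eqref{R2} say that
\begin{equation}\label{ind}
\delta_r(\mm)=0\quad\text{and}\quad(\tau-d_r)m_r=0\qquad(r=1,2,3).
\end{equation}
One solution is $\mm=0$, with $\tau$ arbitrary. The other admissible solutions are read off from the definition of the $\delta_r$. With $k\ge1$ an integer, they are:
\begin{equation}\label{list}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
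\fg&\mm&\tau\\ \hline
\text{any except }G_2&(k,0,0)&d_1\\
\so_N,\ N\ge8&(0,k,0),\text{ and also }(0,0,k)\text{ if }N=8&0\\
\so_7&(0,\frac12,\frac12)&0\\
G_2&(\frac13,\frac13,\frac13)&-\frac23
\end{array}
\end{equation}

Assume \eqref{ind}, and put
\[
t=\tau-D-2m,\qquad\kappa_r=m-m_r+\tfrac12d_r\ \ge-\tfrac12 .
\]
Then $\delta_r(\mm+l)=l(l+\kappa_r)$ and $\sum d_rm_r=\tau m$. The remaining equations, with $l\ge1$, become
\begin{gather}
l(t-2l)\,c_l=2(j-2l+2)(j-2l+1)\,c_{l-1},\label{S1}\\
l(l+\kappa_r)\,c_l=(j-2l+2)(t+2\kappa_r-j+2l-1)\,c_{l-1},\label{S2}\\
(i-2j-m)(2i+\tau+2)+j\sum_r(t+2\kappa_r)=0.\label{S3}
\end{gather}
If $j\ge1$, eliminating $c_1$ between the cases $l=1$ of \eqref{S1} and \eqref{S2} gives
\[
(t-j-1)(t+2\kappa_r)=0\qquad(r=1,2,3).
\]
So the following three cases are exhaustive. In each of them $s=j+m-2-\tau/2$, by \eqref{tau}.

\subsection*{Case 1: $j=0$}
Here $P=u^i\Delta_\mm$, and \eqref{S1} and \eqref{S2} hold trivially. Equation \eqref{S3} reads $(i-m)(2i+\tau+2)=0$.

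If $\mm=0$, then $\tau=-2s-4$. So either $p$ is constant or $s=i-1$. This gives row 1.

If $\mm\ne0$, then $\tau\ge-1$ by \eqref{list}. So the equation is equivalent to $i=m$. By \eqref{restr}, the solutions are rows 2, 3 and 4, together with the members $k=1$ of rows 7 and 8.

\subsection*{Case 2: $j\ge1$ and $t=j+1$}
If $\mm\ne0$, then \eqref{list} gives $\tau-D\le\frac43$ and $m\ge1$. This forces $t<0$, a contradiction. Hence $\mm=0$ and $\tau=D+j+1$.

Since $l+\kappa_r>0$, equation \eqref{S2} is equivalent to $lc_l=2(j-2l+2)c_{l-1}$, and this implies \eqref{S1}. So $c_l=4^l\binom{j/2}{l}$. The sum \eqref{P} is a polynomial only if $j=2k$ is even and $i\ge k$.

Equation \eqref{S3} factors as $(i-j)(2i-j+D+3)=0$. The second factor is positive, so the equation is equivalent to $i=j$. Thus
\[
P=(u^2w^2+4u\det b)^k,\qquad s=k-\tfrac12(D+5).
\]
This is row 9.

\subsection*{Case 3: $j\ge1$ and $t+2\kappa_r=0$ for all $r$}
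The $\kappa_r$ have a common value $\kappa$. Equivalently, $d_r-2m_r$ is independent of $r$. We also need $\tau=D+2m-2\kappa$. Going through $\mm=0$ and the list \eqref{list}, we find exactly these possibilities:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l|l}
\fg&\mm&\kappa&\tau&s\\ \hline
G_2,\so_8,F_4,E_6,E_7,E_8&0&d/2&2d&j-2-d\\
\so_N,\ N\ge10\text{ even}&(N/2-4,0,0)&N/2-4&N-8&j-2\\
\so_7&(0,\frac12,\frac12)&\frac12&0&j-1\\
G_2&(\frac13,\frac13,\frac13)&\frac13&-\frac23&j-\frac23
\end{array}
\]
In the last three lines, the value of $\tau$ agrees with the one required by \eqref{list}.

Both \eqref{S1} and \eqref{S2} now reduce to
\[
l(l+\kappa)c_l=-(j-2l+2)(j-2l+1)c_{l-1}.
\]
Its unique solution is the sequence of coefficients of $\Gamma_j^\kappa$, which vanishes for $2l>j$. Since $\tau>-2$ in every line, \eqref{S3} is equivalent to $i=2j+m$. Hence
\[
P=u^m\Delta_\mm\sum_lc_l\,(u^2w)^{j-2l}(u^3\det b)^l .
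\]
By \eqref{restr}, in the four lines this is the restriction of the highest weight polynomial
\[
\Gamma_j^{d/2},\qquad\phi_2^{N/2-4}\,\Gamma_j^{N/2-4},\qquad\phi_2'\,\Gamma_j^{1/2},\qquad\phi_2\,\Gamma_j^{1/3},
\]
respectively. These give rows 5 and 6 with $k=j$, and the members $k=j+1\ge2$ of rows 7 and 8.

\medskip
In each case the conditions found are necessary and sufficient for \eqref{R1}--\eqref{R3}, and each solution $P$ is the restriction of a highest weight polynomial on $V$. So the table lists, up to scalars, exactly the non-constant highest weight vectors that satisfy \eqref{star}. Theorem \ref{lift} completes the proof. \qed

\section{Types $A$ and $C$, and consequences}\label{AC}

We include the remaining types for completeness and claim no novelty for them. For type $A$, compare \cite{KS}.

For $\fsl_3$, the subalgebra $\fq$ is a Borel subalgebra. The systems are given by the classical theorems of Verma and of Bernstein, Gelfand and Gelfand \cite[Chapters 4 and 5]{Hu}. A highest weight vector of weight $\mu$ exists exactly when $\mu$ is strongly linked to $\lambda$, and it is unique up to a scalar.

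In type $C_r$, $r\ge2$, we have $\fm=\mathfrak{sp}(V)$. So $S^n(\fg_{-1})$ is irreducible, with highest weight $-n\alpha$, where $\alpha$ is the simple root not orthogonal to $\gamma$. The weight space of $M$ of weight $s\gamma-n\alpha$ is spanned by $X_{-\alpha}^nv$. By $\fsl_2$-theory, there is a system of order $n$ exactly when $n=2s+1$, and it is unique.

Finally let $\fg=\fsl_{r+2}$ with $r\ge2$, and index the matrix units $E_{ab}$ by $0,1,\dots,r,\infty$. A character of $\fq$ takes the value $s_1h_0-s_2h_\infty$ on $\mathrm{diag}(h_0,\dots,h_\infty)$, with $s_1,s_2\in\C$. For $1\le a\le r$ put $\xi_a=E_{a0}$ and $\eta_a=E_{\infty a}$. Let $z=E_{\infty0}$ and $Q=\sum\xi_a\eta_a$.

\begin{proposition}
The leading symbols of the systems for $\fsl_{r+2}$, $r\ge2$, are the non-constant polynomials $p=\xi_1^i\eta_r^jQ^k$ with
\[
i(s_1+1-i-k)=j(s_2+1-j-k)=k(s_1+s_2+r+1-k)=0 .
\]
\end{proposition}

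\begin{proof}
By the decomposition into harmonic polynomials, the highest weight vectors in $\C[V]$ are the multiples of the $\xi_1^i\eta_r^jQ^k$. Put $\square=\sum\partial_{\xi_a}\partial_{\eta_a}$. Formula \eqref{B} gives
\begin{align*}
B_{E_{0a}}p&=(s_1+1-i-k)\,\partial_{\xi_a}p+\tfrac12\eta_a\square p,&\ell_{E_{0a}}&=-\eta_a,\\
B_{E_{a\infty}}p&=(s_2+1-j-k)\,\partial_{\eta_a}p+\tfrac12\xi_a\square p,&\ell_{E_{a\infty}}&=\xi_a .
\end{align*}
Also $\square p=k(r+i+j+k-1)p/Q$. The quotients $B_Xp/\ell_X$ in each line are independent of $a$ exactly when the first two stated conditions hold. The quotients from the two lines then agree exactly when the third holds. Now apply Theorem \ref{lift}.
\end{proof}

\begin{corollary}
Let $\fg$ be any simple Lie algebra of rank at least two, and let $\lambda$ be any character of its Heisenberg parabolic $\fq$.
\begin{enumerate}
\item For every finite-dimensional irreducible $\fq$-module $F$,
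\[
\dim\Hom_\fg\bigl(U(\fg)\otimes_{U(\fq)}F,\ M(\lambda)\bigr)\le1 .
\]
\item If $M(\lambda)$ is reducible, it contains a unique system of largest order, and that system generates its socle.
\end{enumerate}
\end{corollary}

\begin{proof}
The systems listed for a given $\lambda$ have distinct highest weights. This proves (1).

Since $U(\bar\fn)$ is an Ore domain, any two non-zero submodules of $M$ intersect non-trivially. As $M$ has finite length, its socle is simple and lies in every non-zero submodule. If $M$ is reducible, the component of least order of the socle is a system $F_0$. For any other system $F$ we have $F_0\subset U(\bar\fn)F$, so $F_0$ has strictly larger order than $F$.
\end{proof}

For example, Theorem \ref{main} gives the following complete picture for $\so_8$. For each integer $s\ge-1$ there are three systems of order $2s+4$, and one of order $3s+6$, which generates the socle. For each integer $s\ge0$ there is also one system of order $s+1$. For $s\in-\frac32+\N$ there is a single system, of order $4s+10$. There are no others. At $s=-1$, the system that generates the socle is the third-order system of \cite{Ku11}.

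\end{document}
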